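# Magnetic exponent of the long-range bond disordered Potts model at fourth order

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We compute the magnetic exponent of the two-dimensional Potts model with power-law correlated random bonds through fourth order in the double expansion in $q-2$ and $2-a$. The calculation also corrects the third-order term obtained by Lecce, Picco and Santachiara. The fourth order is the first to depend on the fourth cumulant of the disorder. We express this dependence through two convergent integrals, which we evaluate for the distribution used in Monte-Carlo simulations. We also obtain the fourth-order exponent of the short-range random-bond Potts model, one order beyond Dotsenko, Picco and Pujol. The two exponents join continuously at the cross-over.

## 1 Introduction

We study the spin field of a critical two-dimensional $q$-Potts model whose couplings are random, with a covariance that decays as the distance to the power $-a$. Weak disorder drives the pure (P) model to a short-range (SR) or to a long-range (LR) fixed point, according to the criterion of Weinrib and Halperin [2]. The phase diagram has been explored numerically in [3,4].

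The renormalization group (RG) at the SR point goes back to Ludwig [5]. Its magnetic exponent was found at third order in $q-2$ by Dotsenko, Picco and Pujol [6]. At the LR point, the thermal sector is known at two loops, for the Ising model [7] and for general $q$ [8]. The LR magnetic exponent was studied at third order by Lecce, Picco and Santachiara [1], whose work is the starting point of ours.

In this paper we obtain both magnetic exponents at fourth order, eqs. (4.3) and (4.4). To our knowledge, the fourth-order terms for $q>2$ and their dependence on the disorder distribution have not appeared before. We work in replica-symmetric conformal perturbation theory, with the usual assumptions of renormalizability and of conformal invariance at the fixed points. The results are coefficients of this expansion, and we make no claim about its convergence.

## 2 The lattice model

The spins $s_i\in\{1,\dots,q\}$ on the square lattice have weight $\exp\sum_{\langle ij\rangle}J_{ij}\delta_{s_i,s_j}$. The fluctuation of the couplings near site $i$ is proportional to a random variable $\sigma_i$ with

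$$
\mathbb E[\sigma_i]=0,\qquad \mathbb E[\sigma_i\sigma_j]\sim|i-j|^{-a}. \tag{2.1}
$$

Two distributions are of particular interest. One is the Gaussian distribution of [2,7]. In the other, used in [1,3,4], $\sigma_i$ is the product of the spins of $m$ independent critical Ising models, so that $a=m/4$. We call it the $m$-Ising distribution and expand its correlation functions around $m=8$.

## 3 The effective action at the continuum limit

With $n\to0$ replicas, the action is [8]

$$
\mathcal S=\mathcal S^{\rm aux}+\sum_{\alpha=1}^n\mathcal S^{(\alpha)\text{-Potts}}-\frac1{2\pi}\int d^2x\Big[\mu_0\,\sigma\sum_\alpha\varepsilon^{(\alpha)}+\lambda_0\sum_{\alpha<\beta}\varepsilon^{(\alpha)}\varepsilon^{(\beta)}\Big]. \tag{3.1}
$$

All fields have unit-normalized two-point functions. In the notation of [1], $\lambda=4\pi g_{SR}$ and $\mu=2\pi g_{LR}$. The expansion parameters are

$$
\epsilon\equiv\epsilon_{SR}=4-\frac{6\pi}{2\pi-\arccos\frac{q-2}2},\qquad y\equiv\epsilon_{LR}=\frac{\epsilon+\delta}2,\qquad\delta=2-a. \tag{3.2}
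$$

We count $\epsilon,y,\lambda,\mu$ as quantities of the same order.

We take $\mathcal S^{\rm aux}$ to be globally conformal and even in $\sigma$. We assume that $\sigma$ is the lowest odd field, and that $\sigma$ and the identity are separated by a gap from the rest of their sectors. At $a=2$ the fourth cumulant is

$$
C_\sigma(z)=\mathbb E[\sigma(0)\sigma(z)\sigma(1)\sigma(\infty)]-\Sigma(z),\qquad\Sigma=1+|z|^{-2}+|1-z|^{-2}.
$$

The same quantity for the Ising energy field is

$$
C_\varepsilon=|\mathcal P|^2-\Sigma=-\frac{4(\mathrm{Im}\,z)^2}{|z(1-z)|^2},\qquad\mathcal P=\frac{1-z+z^2}{z(1-z)}.
$$

The RG flow, derived in Appendices A.1 and B.1, is

$$
\beta_\lambda=\epsilon\lambda+(1-\lambda)(\mu^2-2\lambda^2),\qquad\beta_\mu=\mu\Big[y-\lambda-\tfrac12(\mu^2-\lambda^2)+b\mu^2\Big], \tag{3.3}
$$

up to fourth-order terms, where

$$
b=\frac1{12\pi}\int d^2z\;C_\sigma C_\varepsilon. \tag{3.4}
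$$

Our scheme differs from that of [8] in having constant coefficients. For the Ising model with Gaussian disorder, eq. (3.3) gives the stability eigenvalues $-\delta+\delta^2/2\pm i\delta^{3/2}/\sqrt2$ found in [7,8].

The spin dimension will involve the combination $M=\mu^2+(n-1)\lambda^2$. At $n=0$, the condition $\beta_\lambda=0$ gives $M=\lambda^2-\epsilon\lambda-\epsilon\lambda^2$. The fixed points are

$$
\text{SR}:\quad\mu=0,\quad\lambda=\frac\epsilon2+\frac{\epsilon^2}4,\quad M=-\frac{\epsilon^2}4(1+\epsilon), \tag{3.5}
$$

$$
\begin{aligned}
\text{LR}:\quad&\mu^2=y\delta+O(\epsilon^3),\quad\lambda=y-\tfrac12y(y-\epsilon)+by\delta,\\
&M=y(y-\epsilon)\big(1-\tfrac\delta2\big)-\epsilon y^2+by\delta^2.
\end{aligned} \tag{3.6}
$$

They merge at $\delta=\epsilon^2/4$, which is the line $a=2/\nu^{SR}$ [8].

## 4 Potts spin: RG results

We write $\beta/\nu=(\beta/\nu)^P-\gamma_s$. Appendices A and B show that, at a fixed point,

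$$
\gamma_s=\frac{\xi^2\epsilon}{32}\Big[1+\big(1-\tfrac83\ln2\big)\epsilon\Big]M+\frac{1+8\ln2}{64}\Big[M^2-(n-1)\lambda^4\Big]+c\,\mu^4+O(\epsilon^5). \tag{4.1}
$$

This holds for $n=0$, and for any $n$ if $\mu=0$. Here

$$
\xi^2=\left[\frac{\Gamma(\frac16)\Gamma(\frac13)}{6\,\Gamma(\frac56)\Gamma(\frac23)}\right]^2\simeq2.6438
$$

is the constant of [1,6]. The second constant that depends on the disorder is

$$
c=\frac1{192\pi}\int d^2z\;C_\sigma W,\qquad W=|\mathcal P|^2\left(\Big|1-\pi\tau_2\frac{DE_4}{E_4}\Big|^2-1\right). \tag{4.2}
$$

In this formula $z=\theta_2^4(\tau)/\theta_3^4(\tau)$, $\tau_2=\mathrm{Im}\,\tau$, $D=\frac1{2\pi i}\partial_\tau$, and $E_4$ is the Eisenstein series. The kernel $W$ grows at most logarithmically as $z\to0$, so the integral converges.

At the SR point we obtain

$$
\Big(\frac\beta\nu\Big)^{SR}=\Big(\frac\beta\nu\Big)^{P}+\frac{\xi^2}{128}\epsilon^3+\frac{8\xi^2(1-\frac43\ln2)-1-8\ln2}{512}\,\epsilon^4+O(\epsilon^5). \tag{4.3}
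$$

The cubic term is that of [6]. The new coefficient is approximately $-0.00965$.

Our main result is the exponent at the LR point:

$$
\boxed{\begin{aligned}
\Big(\frac\beta\nu\Big)^{LR}={}&\Big(\frac\beta\nu\Big)^{P}-\frac{\xi^2}{32}\,\epsilon\,y\,(y-\epsilon)\\
&+\frac{\xi^2}{32}\,\epsilon\,y\Big\{(y-\epsilon)\Big[y-\big(\tfrac32-\tfrac83\ln2\big)\epsilon\Big]+\epsilon y-b\,\delta^2\Big\}\\
&-y^2\Big\{\frac{1+8\ln2}{64}\big[y^2+(y-\epsilon)^2\big]+c\,\delta^2\Big\}+O(\epsilon^5).
\end{aligned}} \tag{4.4}
$$

For Gaussian disorder, $b=c=0$. For the $m$-Ising distribution, Appendix B.3 gives

$$
b=-\frac{15}{16}-\ln2,\qquad c=\frac{47}{1024}-\frac{11}{256}\ln2+\frac{\pi^3}{1024}L_0L_1\simeq0.0565, \tag{4.5}
$$

where $L_0$ and $L_1$ are the series (B.8). On the cross-over line $y=\epsilon/2+\epsilon^2/8$, eq. (4.4) reduces to eq. (4.3) at both orders.

The third-order term differs from eq. (4.8) of [1], which contains in addition $-\frac18y^2(y-\epsilon)$. (Equation numbers refer to the July 2024 arXiv version.) We agree with the two- and three-loop integrals of [1]. The difference arises when they are expressed in renormalized couplings: we find that the coefficient of $g_{SR}g_{LR}^2$ in $\gamma_s$ is $-2\pi^3$, whereas in eq. (4.5) of [1] it carries a factor $y/\delta$.

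Two observations confirm that the additional term is spurious. The factor $y/\delta$ is singular at $a=2$, where an RG function must be regular. The term also makes the exponent jump by $\epsilon^3/64$ where the LR and SR points coincide.

At $q=2$ the cubic term therefore vanishes, and

$$
\text{ISING}:\quad\Big(\frac\beta\nu\Big)^{LR}=\frac18-\Big(\frac{1+8\ln2}{512}+\frac c4\Big)(2-a)^4+O\big((2-a)^5\big). \tag{4.6}
$$

Eq. (4.1) also applies to $n>2$ coupled Potts models. Inserting $\mu=0$ and $\lambda=-\frac{\epsilon}{n-2}+\frac{\epsilon^2}{(n-2)^2}$ extends eq. (3.8) of [9] by one order.

## 5 Potts spin: comparison with Monte-Carlo measures

We report no new simulations. Table 1 compares the truncated series for $q=3$, where $\epsilon=2/5$, with the $m$-Ising data of [1].

| $a$ | Formula of [1] | Third order | Fourth order, Gaussian | Fourth order, $m$-Ising | Monte-Carlo [1] |
|---|---|---|---|---|---|
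| 1.75 | 0.1351 | 0.1341 | 0.1340 | 0.1347 | 0.133(2) |
| 1.50 | 0.1313 | 0.1326 | 0.1315 | 0.1347 | 0.132(1) |
| 1.25 | 0.1228 | 0.1300 | 0.1245 | 0.1315 | 0.130(1) |
| 1.00 | 0.1080 | 0.1264 | 0.1096 | 0.1197 | 0.122(2) |

*Table 1: $(\beta/\nu)^{LR}$ for $q=3$.*

The $m$-Ising prediction stays within $0.003$ of the data, while the formula of [1] departs from them by up to $0.014$. The expansion parameters are not small, however, and the data do not resolve the fourth-order term.

For the Ising model at $a=1.5$, eqs. (4.5) and (4.6) give $0.1233$, and the value quoted in [1] is $0.123$. At the $q=3$ SR point, the new term lowers the exponent from $0.13466$ to $0.13441$. This lies between the measurements $0.1342(2)$ [1] and $0.13467(13)$ [10].

## 6 Conclusion

We have extended the SR and LR magnetic exponents to fourth order and corrected the LR exponent at third order. The LR exponent is not determined by $q$ and $a$ alone. At fourth order it depends on the distribution through the two numbers $b$ and $c$. For the Ising model this affects the leading correction, which is about twice as large for $m$-Ising disorder as for Gaussian disorder. Simulating both distributions at the same $a$ would test this prediction.

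## A Renormalization of the Potts spin field

### A.1 General structure

Consider Potts models labelled by $i$, whose energy fields have dimensions $1-\eta_i$. They are coupled by the weight $\exp\big(\frac1{2\pi}\sum_{i<j}\lambda^0_{ij}\int\varepsilon_i\varepsilon_j\big)$, where $\lambda^0$ is symmetric with zero diagonal. We set $y_{ij}=\eta_i+\eta_j$.

The replicas have $\eta_i=\epsilon/2$. A Gaussian $\sigma$ is $N^{-1/2}$ times the sum of $N\to\infty$ further energy fields with $\eta_i=\delta/2$. Couplings among these further fields are generated only at order $n$. Non-Gaussian disorder is added in Appendix B.

We work on a cylinder $w=t+i\theta$ of unit radius. At a fixed point, the spin dimension is the gap between the vacuum and the state $|s\rangle$ with a spin in model 1 [11]. Thus $\gamma_s$ is the sum of connected diagrams per unit length in $|s\rangle$, minus the same sum in the vacuum.

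Draw $\lambda_{ij}$ as an edge. By duality, every model other than 1 is inserted an even number of times, and hence so is model 1. So $\gamma_s$ is a sum over connected graphs that contain the vertex 1 and have even degrees.

We use a short-distance cutoff scheme, in which the renormalized coefficients of all graphs are regular at $\eta_i=0$. The one-loop integral $\frac1{2\pi}\int_{|x|<1}d^2x\,|x|^{2\eta_k-2}$ allows us to normalize the couplings by

$$
\lambda_{ij}=\lambda^0_{ij}+\sum_k\frac{\lambda^0_{ik}\lambda^0_{kj}}{2\eta_k}+O(\lambda^3). \tag{A.1}
$$

Through third order, the flow is then

$$
\beta_{ij}=y_{ij}\lambda_{ij}+(\lambda^2)_{ij}-\tfrac12\lambda_{ij}\big[(\lambda^2)_{ii}+(\lambda^2)_{jj}\big]+\lambda_{ij}^3. \tag{A.2}
$$

To see this, note that the only cubic structures are $(\lambda^3)_{ij}$ and the two displayed. For $n$ identical models they reduce to $n^2-3n+3$, $2(n-1)$ and $1$, times $\lambda^3$. The known, scheme-independent term $-(n-2)\lambda^3$ [5,6] therefore fixes all three coefficients. Flows of this type were studied in [12]. Eq. (A.2) gives eq. (3.3) with $b=0$.

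The graphs with at most four edges are the double edge, the triangle, the square, two kinds of adjacent double edges, and the quadruple edge. With $M=(\lambda^2)_{11}$, we will show that

$$
\begin{aligned}
\gamma_s={}&\sum_j\big[f_0\lambda_{1j}^2+f_1\lambda_{1j}\beta_{1j}+f_2\beta_{1j}^2\big]+\kappa\sum_{j\ne k}\lambda_{1j}\beta_{jk}\lambda_{k1}\\
&+d_1(\lambda^4)_{11}+d_2M^2+d_3\sum_j\lambda_{1j}^2(\lambda^2)_{jj}+d_4\sum_j\lambda_{1j}^4+O(\epsilon^5).
\end{aligned} \tag{A.3}
$$

Sections A.2 and A.3 show that the first line reproduces the graphs with two and three edges. The second line is the most general four-edge remainder. Its coefficients may be computed at $\eta_i=0$.

### A.2 2-loop order

Let $u=-\sinh^2(w/2)$. A field of dimension $1-\eta$ has the propagator $G_\eta=|4u|^{\eta-1}$. Define

$$
F_2=\langle s|\varepsilon(w)\varepsilon(0)|s\rangle-G_{\epsilon/2}(w).
$$

The double edge contributes $\sum_j(\lambda^0_{1j})^2f(y_{1j})$, where

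$$
f(y)=\frac1{4\pi}\int d^2w\;F_2\,G_{y-\epsilon/2}. \tag{A.4}
$$

The correlator in $F_2$ is even in $w$, and its null-vector equation is hypergeometric in $u$. The exponents at $u=0$ follow from $\varepsilon\times\varepsilon=1+V_{\langle1,3\rangle}$. Those at $u=\infty$ follow from $s\times\varepsilon=V_{0,\frac12}+V_{0,\frac32}$. At $u=1$, which is a regular point in $w$, they are $0$ and $\frac12$.

Write $\ell(x)=\Gamma(x)/\Gamma(1-x)$. The normalized single-valued solution [13] is

$$
\langle s|\varepsilon\varepsilon|s\rangle=\frac{G_{\epsilon/2}\,|1-u|\,\ell(C)}{\pi\,\ell(B)\,\ell(C-B)}\int d^2v\,|v|^{2B-2}|1-v|^{2C-2B-2}|1-uv|^{-2A},
$$

with $A=\frac23+\frac\epsilon{12}$, $B=\frac\epsilon4$ and $C=\frac16+\frac\epsilon3$.

The map $w\mapsto u$ is two-to-one, and $d^2w=d^2u/(|u||1-u|)$. The factor $|1-u|$ therefore cancels. The $u$ and $v$ integrals can then be done in turn with

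$$
\int d^2v\,|v|^{2\alpha-2}|1-v|^{2\alpha'-2}=\frac{\pi\,\ell(\alpha)\ell(\alpha')}{\ell(\alpha+\alpha')}.
$$

The same formula gives the vacuum term. Continuing analytically in $y$ and setting $r=(y-1)/2$, we find for every $q$

$$
f(y)=\frac{4^{y-2}}2\,\frac{\ell(r)\,\ell(A-r)\,\ell(B-r)\,\ell(C)}{\ell(A)\,\ell(B)\,\ell(C-r)}+\frac{\ell(y)}{4(1-y)^2\,\ell(y/2)^2}. \tag{A.5}
$$

To expand this, use $(\ln\ell)'+2\gamma_E=-4\ln2,\ -3\ln3,\ -3\ln3-4\ln2$ at $x=\frac12,\frac23,\frac16$, together with $\ell(x+1)=-x^2\ell(x)$. Through second order, $f=f_0+f_1y+f_2y^2$ with

$$
f_0=\frac{\xi^2\epsilon}{32}\Big[1+\big(1-\tfrac83\ln2\big)\epsilon\Big],\qquad f_1=\frac1{16}+\frac{\xi^2}8(\ln2-1)\epsilon,\qquad f_2=\frac18. \tag{A.6}
$$

### A.3 3-loop order

The triangle and the square contain convolutions of propagators. At frequency $\omega$ and angular momentum $l$, set $x=(1+|l|+i\omega)/2$ and $L=2\,\mathrm{Re}\,\psi(x)$. Then

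$$
\hat G_\eta=\pi\ell(\eta)\left|\frac{\Gamma(x-\eta/2)}{\Gamma(x+\eta/2)}\right|^2=\pi\ell(\eta)\exp\Big(-\eta L+\frac{\eta^3}6\partial_\omega^2L+O(\eta^5)\Big).
$$

In position space $L$ is $-G_0/\pi$ at separated points, so $\partial_\omega^2L$ is $t^2G_0/\pi$. At $\epsilon=0$ we have $F_2=-\frac14+(\cosh t-1)G_0$, and

$$
\int d^2w\;t^2F_2G_0=\frac\pi4\int_0^\infty dt\;t^2\,\frac{\sinh(t/2)}{\cosh^3(t/2)}=2\pi\ln2.
$$

For a chain of $k$ propagators, with $S=\sum\eta_j$ summed along the chain, it follows that

$$
\int\frac{d^2w\;F_2\,(G*\cdots*G)}{4\pi(2\pi)^{k-1}}=\frac{S\,f(\eta_1+S)+\frac{\ln2}{12}\big(\sum\eta_j^3-S^3\big)+O(\eta^4)}{2^{k-1}\prod\eta_j}. \tag{A.7}
$$

Take $k=2$, and add the term produced by substituting (A.1) in the double edge. The coefficient of $\lambda_{1j}\lambda_{jk}\lambda_{k1}$, summed over ordered pairs $j,k$, is

$$
\Big[\frac{f(\eta_1+y_{jk})-f(y_{1j})}{2\eta_k}+(j\leftrightarrow k)\Big]-\frac{\ln2}8y_{jk}=f_1+f_2\big(2\eta_1+\tfrac32y_{jk}\big)-\frac{\ln2}8y_{jk}.
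$$

All poles cancel. The first line of (A.3) gives $f_1+f_2(2\eta_1+y_{jk})+\kappa y_{jk}$. The two agree for

$$
\kappa=\frac1{16}-\frac{\ln2}8. \tag{A.8}
$$

### A.4 4-loop order

**The square.** Couple model 1 with strength $\mu/\sqrt N$ to $N\to\infty$ models with a common $\eta$. Couple these to one another with strength $v/N$. At order $\mu^2$ only chains survive, and (A.2) integrates to $\mu_0/\mu=v_0/v=(1+v/2\eta)^{-1}$.

Set $\eta_1=0$ and use (A.7) for $k=1,2,3$. The coefficient of $\mu^2v^2$ is

$$
\frac{3\,[f(3\eta)-2f(2\eta)+f(\eta)]}{4\eta^2}-\frac{\ln2}2+\frac{3\ln2}8=\frac32f_2-\frac{\ln2}8.
$$

Eq. (A.3) gives $f_2+\kappa+d_1$ for the same coefficient. Hence $d_1=0$.

**The adjacent double edges.** Two coupled Ising models form the Ashkin–Teller critical line. On this line the spin dimension remains $1/8$, and the sum of the two energies is a primary field [14]. The first fact gives

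$$
d_1+d_2+d_3+d_4=0.
$$

To use the second, take three Ising models with $\lambda_{12}=\lambda_{13}=\mu$ and $\lambda_{23}=v$. The field $\varepsilon_2+\varepsilon_3$ has dimension $1-Y$, where $Y=\beta_{12}/\mu=v-v^2/2+\dots$ at $\mu\to0$. At order $\mu^2$ we therefore have $\gamma_s=2\mu^2\mathcal N(v)f(Y)$, with $\mathcal N$ the amplitude of its propagator.

To first order in $v$, the renormalized propagator is $G_\eta+\frac v\eta(G_{2\eta}-G_\eta)$. As $\eta\to0$ it tends to $G_v+O(v^2)$, so $\mathcal N=1+O(v^2)$. Eq. (A.3) gives $2\mu^2[f(Y)+(d_1+d_3)v^2]$. Hence $d_3=0$.

**The quadruple edge.** Appendix B computes this coefficient directly, with the result

$$
d_4=-d_2=-\frac{1+8\ln2}{64}. \tag{A.9}
$$

Setting $\beta_{ij}=0$ in (A.3) now gives eq. (4.1) for Gaussian disorder. The $N\to\infty$ auxiliary fields do not contribute to $\sum_j\lambda_{1j}^4$.

### A.5 An independent check

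We can test (A.8) and (A.9) without using Appendix B. Take four Ising models with

$$
\lambda_{12}=\lambda_{34}=x_1,\qquad\lambda_{13}=\lambda_{24}=x_2,\qquad\lambda_{14}=\lambda_{23}=x_3.
$$

Since $SO(4)\simeq SU(2)\times SU(2)$, this theory splits into two identical current-current models [15]. The spin of model 1 makes one fermion change its periodicity, which exchanges the two $SU(2)$ currents. The energy of $|s\rangle$ is thus the vacuum energy of a single factor on a circle twice as long [16].

Let $-e(\lambda)$ be the shift of the total vacuum energy. Expanding the running couplings from radius 1 to radius 2 gives

$$
\gamma_s=-\tfrac34e+\tfrac{\ln2}4\sum_{i<j}\beta_{ij}\,\partial_{ij}e. \tag{A.10}
$$

Define $U$ by $\beta_{ij}=\partial_{ij}U$ and $U(0)=0$. Through fourth order,

$$
e=-\tfrac18\Big(U+\sum_{i<j}\beta_{ij}^2\Big). \tag{A.11}
$$

Indeed, this expression has the double-edge coefficient $-y(1+2y)/16$ required by the vacuum term of (A.5). It is also stationary at every fixed point, as it must be, because primary fields have no expectation value on the cylinder.

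These two properties determine $e$. The difference of two solutions has no quadruple edge, because of the Ashkin–Teller line. For three models it then has the form

$$
\Big(K_0+K_1\sum_i\eta_i\Big)\lambda_{12}\lambda_{13}\lambda_{23}+K_2\big(\lambda_{12}^2\lambda_{13}^2+\text{cyclic}\big).
$$

At their fixed point, $\lambda_{13}\lambda_{23}=-y_{12}\lambda_{12}$ and $\lambda_{13}^2=y_{12}y_{23}$. Stationarity requires $K_0=0$ and $K_1\sum_i\eta_i=2K_2(y_{13}+y_{23})$ for all $\eta_i$, so $K_1=K_2=0$. The fixed point of four identical models then excludes the square.

Put $Q=x_1^2x_2^2+x_1^2x_3^2+x_2^2x_3^2$. Eq. (A.11) gives $e=-\frac12x_1x_2x_3-\frac78Q$, and (A.10) becomes

$$
\gamma_s=\tfrac38x_1x_2x_3+\big(\tfrac{21}{32}-\tfrac{\ln2}4\big)Q.
$$

Eq. (A.3) gives instead $\frac38x_1x_2x_3+(-\frac18+4f_2+4\kappa+2d_2)Q$. With (A.6), (A.8) and (A.9), the two expressions coincide.

## B Contribution of the fourth cumulant

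### B.1 The kernel

Through fourth order, only terms linear in $C_\sigma$ appear. By regularity we may compute them at $\epsilon=0$ and $y\to0$.

In the three-vertex correction to $\mu$, the sum over replicas gives $C_\varepsilon+n\Sigma$. At $n=0$, the logarithmic divergence has the coefficient $\frac{2\pi}{3!(2\pi)^2}\int C_\sigma C_\varepsilon$. This is eq. (3.4), and $\mu=\mu_0+b\mu_0^3/(2y)+\dots$.

In the gap, the sum over replicas gives

$$
\Delta\gamma_s=\frac{\mu_0^4}{4!\,(2\pi)^3}\int\prod_{i=1}^3d^2w_i\;C_\sigma F_4,\qquad F_4=\langle s|\varepsilon^4|s\rangle-\langle\varepsilon^4\rangle-\sum_{i<j}F_2(w_{ij})\,G_0(w_{kl}),
$$

where $\{k,l\}$ is the complement of $\{i,j\}$.

We use Möbius invariance to fix the four insertions at $z_i=0,z,1,\infty$, and integrate instead over the positions $x,x'$ of the two spins. Let $\Pi(x)=\prod(x-z_i)$ over the finite $z_i$. Then

$$
\Delta\gamma_s=\frac{\mu_0^4}{192\pi^3}\int d^2z\;C_\sigma K,\qquad K=\lim_{y\to0}\int\frac{d^2x\,d^2x'}{|x-x'|^{4-4y}}\,\frac{F_4}{|\Pi(x)\Pi(x')|^y}. \tag{B.1}
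$$

The Ising correlators, normalized by $\langle s(x)s(x')\rangle$, are squared moduli of Pfaffians [17]. The matrix entries are

$$
\frac{(z_i-x)(z_j-x')+(z_i-x')(z_j-x)}{2(z_i-z_j)\sqrt{(z_i-x)(z_i-x')(z_j-x)(z_j-x')}}.
$$

**The integral at $y=0$.** We integrate over $x'$ first, excluding a small disk around $x$. The power divergences cancel in $F_4$, so we may keep the finite part of each term.

Every term except $\langle s|\varepsilon^4|s\rangle$ is the squared modulus of an exact differential, on the sphere or on a two-sheeted sphere. By Stokes' theorem its finite part is zero.

For the remaining term, make an affine change of variable so that $4\Pi=4x^3-g_2x-g_3$, with periods $1$ and $\tau$. The roots have power sums $0$, $g_2/2$ and $3g_3/4$. Expanding the Pfaffian with these gives $\langle s|\varepsilon^4|s\rangle=|\mathcal PN|^2/|\Pi(x)\Pi(x')|$, where

$$
4N=(x+x')\big(2xx'-\tfrac12g_2\big)-g_3+\frac{3g_3}{g_2}(x-x')^2.
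$$

Set $x=\wp(\zeta)$ and $x'=\wp(\zeta')$. The addition theorem gives

$$
\frac{N\,dx\,dx'}{(x-x')^2\sqrt{\Pi(x)\Pi(x')}}=\Big[\wp(\zeta+\zeta')+\wp(\zeta-\zeta')+\frac{3g_3}{g_2}\Big]d\zeta\,d\zeta'.
$$

As a form in $\zeta'$ this has no residues. By the Legendre relation, its periods are $I_1=2k$ and $I_\tau=2k\tau+4\pi i$, with

$$
k=\frac{\pi^2}3\Big(\frac{E_6}{E_4}-E_2\Big)=-\pi^2\frac{DE_4}{E_4}.
$$

The Riemann bilinear relation gives the finite part $\mathrm{Im}(\bar I_1I_\tau)=4\tau_2|k|^2+8\pi\,\mathrm{Re}\,k$. The $\zeta$ integral supplies a factor $\tau_2$, and the two double covers a factor $\frac14$. The result is $\pi^2W$.

**The regions where the limit is not uniform.** These are $x,x'\to z_i$, where the integral is logarithmic with a coefficient of order $y$. Put $x'-z_i=(x-z_i)e^w$. There $F_4\to C_\varepsilon F_2(w)/G_0(w)$, so each of the four points adds

$$
C_\varepsilon\,\frac{2\pi}{2y}\int d^2w\;F_2\,G_{2y}\,e^{yt}\;\longrightarrow\;C_\varepsilon\,\frac\pi y\,4\pi f(2y)\;\longrightarrow\;\frac{\pi^2}2C_\varepsilon.
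$$

We used that the rest of the integrand is even in $t$.

Hence $K=\pi^2(W+2C_\varepsilon)$ and $\Delta\gamma_s=(c+b/8)\mu_0^4$. Rewriting the double edge $\mu_0^2f(y)$ in terms of $\mu$ subtracts $b\mu^4/16$. The remaining $b\mu^4/16$ is already contained in the term $f_1\mu\beta_\mu$ of (A.3). This leaves $c\mu^4$, as stated in (4.1).

If $\sigma$ is itself an Ising energy field, comparison with (A.3) shows that

$$
d_4=\frac1{192\pi}\int d^2z\;C_\varepsilon W. \tag{B.2}
$$

### B.2 The modular integrals

We need integrals of the form $X[\phi]=\int d^2z\,|\phi(z)|^2W$. We cut off each of the cusps $z=0,1,\infty$ at height $T$ in its local modular parameter, and keep the $T$-independent term. The excluded disks have radius $16e^{-\pi T}$ to leading order. We use standard facts on modular forms [18], and write $p=e^{i\pi\tau}$.

In weight $k$, let $\|F\|^2=\int d^2\tau\,\tau_2^{k-2}|F|^2$ over a fundamental domain of $\Gamma(2)$, and let $R=D-k/(4\pi\tau_2)$. The function $\varphi=\phi/\theta_3^4$ has weight $-2$, and $\phi\,\mathcal P\,dz=i\pi\varphi E_4\,d\tau$. Therefore

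$$
X[\phi]=\pi^4\|\varphi\,RE_4\|^2-\pi^2\|\varphi E_4\|^2.
$$

Now decompose

$$
\varphi\,RE_4=2R(\varphi E_4)+\chi,\qquad\chi=-2E_4D\varphi-\varphi\,DE_4. \tag{B.3}
$$

Integration by parts shows that the image of $R$ is orthogonal to holomorphic forms, and that $\|R(\varphi E_4)\|^2=\|\varphi E_4\|^2/(8\pi^2)$.

The boundary terms do not affect the finite part. Only zero Fourier modes could do so. In all our cases $\varphi=O(p^{-1})$ at each cusp, so $\chi$ has no zero mode, and the zero mode of $\varphi E_4$ gives a term linear in $T$. Thus

$$
X[\phi]=\pi^4\|\chi\|^2-\tfrac12\int d^2z\,|\phi\,\mathcal P|^2. \tag{B.4}
$$

Write $\varrho=z(1-z)$. For $\phi=1/z$, $1/\varrho$ and $\mathcal P$, we have $\chi=-8D^3\varphi$. For $\phi=\varrho^{-1/2}$, we have $\chi=-32D^3\varphi$. To check this, note that the modes $e^{2\pi i\nu\tau}$ obey $\chi_\nu=-2\nu\varphi_\nu$ for $\nu<\frac12$ at every cusp. The difference of the two sides therefore has at least three zeros, while a nonzero weight-four form for $\Gamma(2)$ has only two. Bol's identity $D^3\varphi=R^3\varphi$ then gives $\|\chi\|^2=0$.

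For the last term of (B.4), write $\phi\,\mathcal P\,dz=dH+\omega$, where $\omega$ has at most simple poles. Stokes' theorem gives

$$
\int|\phi\,\mathcal P|^2=\int|\omega|^2-2\pi\,\mathrm{Re}\sum_{\rm cusps}H_0\,\overline{\mathrm{Res}\,\omega},
$$

where $H_0$ is the constant term of $H$ in the local $p$. At $z=0$, for example, $1/z=1/(16p)+\frac12+O(p)$. We find:

| $\phi$ | $H$ | $\omega$ | $X[\phi]$ |
|---|---|---|---|
| $1/z$ | $-1/z$ | $dz/(1-z)$ | $\pi(1+8\ln2)$ |
| $1/\varrho$ | $(2z-1)/\varrho$ | $dz/\varrho$ | $\pi(1+8\ln2)$ |
| $\mathcal P$ | $z+(2z-1)/\varrho$ | $0$ | $0$ |
| $\varrho^{-1/2}$ | $2(2z-1)/\sqrt\varrho$ | $-dz/\sqrt\varrho$ | $2\pi(2+\ln2)$ |

By crossing symmetry, the three terms of $\Sigma$ contribute equally. Hence $\int C_\varepsilon W=X[\mathcal P]-3X[1/z]=-3\pi(1+8\ln2)$. With (B.2), this establishes (A.9).

### B.3 The $m$-Ising distribution

At $m=8$, the Ising four-spin function [17] gives

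$$
C_\sigma=\frac{(1+|z|+|1-z|)^4}{16\,|z(1-z)|^2}-\Sigma. \tag{B.5}
$$

**The constant $b$.** Let $\alpha_1,\alpha_2,\alpha_3$ be the angles of the triangle $(0,1,z)$, with $\alpha_3$ at $z$, and let $t_i=\tan(\alpha_i/2)$. Then $C_\varepsilon=-4\sin^2\alpha_3$ and $d^2z=\sin\alpha_1\sin\alpha_2\,d\alpha_1d\alpha_2/\sin^3\alpha_3$. Also

$$
\frac{C_\sigma}{\sin^2\alpha_3}=\frac14\Big[\sum_{i<j}\frac2{t_it_j}-\sum_it_i^2-6\Big].
$$

Counting both half-planes, $b$ is $-\frac2{3\pi}$ times the integral of this function against $\prod_i\sin\alpha_i\,d\alpha_1d\alpha_2$. In this measure, the integrals of $1$, $1/(t_1t_2)$ and $t_3^2$ are $\frac{3\pi}8$, $\frac{17\pi}8$ and $\frac{13\pi}8-2\pi\ln2$. This gives $b=-\frac{15}{16}-\ln2$. Replacing $C_\sigma$ by $C_\varepsilon$ gives $b=1$, in agreement with the last term of (A.2).

**The constant $c$.** Expand the fourth power in (B.5). Up to crossing, the monomials are $|\varrho|^{-2}$, $|z|^2/|\varrho|$, $1$ and $|\varrho|^{-1}$, with total multiplicities $3$, $24$, $18$ and $36$. Using $|z|^2+|1-z|^2=\frac12(1+|1-2z|^2)$, we obtain

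$$
192\pi c=-\tfrac{27}{16}X[1/z]+\tfrac{21}8X[\varrho^{-1/2}]+\tfrac38X\big[(1-2z)\varrho^{-1/2}\big]. \tag{B.6}
$$

In the last term $\phi\,\mathcal P\,dz$ is exact, so $X=\pi^4\|\chi\|^2$. Here $\chi$ is built from $\varphi=(\theta_4^4-\theta_2^4)/(\theta_2^2\theta_4^2\theta_3^4)$. It satisfies $\chi(-1/\tau)=\tau^4\chi(\tau)$ and $\chi(\tau+2)=-\chi(\tau)$. We compute its norm from its periods, as in Haberland's formula (see [19] for forms with poles at the cusps).

Let $\Omega=\chi(\tau)(Y-\tau)^2d\tau$. Pair quadratic polynomials in $Y$ by $\langle(Y-\tau)^2,(Y-\tau')^2\rangle=(\tau-\tau')^2$, so that $\frac i2\langle\Omega\wedge\bar\Omega\rangle=-4\tau_2^2|\chi|^2d^2\tau$. Near each cusp, subtract from $\Omega$ the differential of its termwise primitive multiplied by a cutoff function of the height. This makes $\Omega$ compactly supported, and preserves both the finite part of the norm and the regularized periods.

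Define $L_j=\int_0^\infty\chi(it)\,t^j\,dt$, regularized termwise. The inversion property gives $L_2=L_0$, and so

$$
r(Y)\equiv\int_0^{i\infty}\Omega=iL_0(Y^2-1)+2L_1Y.
$$

The period $\rho(Y)=\int_1^{i\infty}\Omega$ obeys $\rho(Y)+Y^2\rho(2-1/Y)=r(Y)$. The solution is

$$
\rho=-\tfrac12L_1(Y-1)^2+iL_0(Y-1)+L_1.
$$

The triangle $(0,1,i\infty)$ is half of the fundamental domain, and $\chi$ has constant phase on each of its sides. The iterated integral along a single side is therefore half the pairing of its period with the conjugate period. Stokes' theorem then gives $\int\langle\Omega\wedge\bar\Omega\rangle=-i\,\mathrm{Im}\langle\rho,\bar r\rangle=2iL_0L_1$ over the triangle. Hence

$$
\|\chi\|^2=\tfrac12L_0L_1. \tag{B.7}
$$

Finally, write $\chi=\sum_{j\ge0}\chi_jp^{j-1/2}$ and $k_j=\pi(j-\frac12)$. Splitting the integrals at $t=1$ gives

$$
L_1=2\sum_j\chi_je^{-k_j}\big(k_j^{-1}+k_j^{-2}\big),\qquad L_0=L_1+2\sum_j\chi_je^{-k_j}k_j^{-3}. \tag{B.8}
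$$

From (B.3), the first coefficients are

$$
4\chi_j=\tfrac12,\ 14,\ -327,\ 11780,\ -\tfrac{188593}2,\ 758310,\ -3735081,\ 18224468,\ \dots
$$

They give $L_0\simeq1.183$ and $L_1\simeq1.128$. Substituting (B.7) in (B.6) yields eq. (4.5).
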